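\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\an}{\mathcal{O}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\g}{\mathbb{G}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ep}{\varepsilon}
\newcommand{\rk}{\operatorname{rk}}

\begin{document}

\title[A bound for all Chern numbers]{A bound for all Chern numbers of globally generated vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a vector bundle of rank $e$, generated by a space of sections $V$, on a projective variety of dimension $n$ in any characteristic. The Harder--Narasimhan filtration of $V$ gives a decomposition $\dim V=\sigma_1+\dots+\sigma_e$. We prove that every Schur polynomial $s_\lambda$ of degree $n$ satisfies
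$$s_\lambda\big(E\langle \tfrac{n}{\ep}H\rangle\big)\geq n!\,s_\lambda\big(\sigma_1^{1/n},\dots,\sigma_e^{1/n}\big),$$
where $H$ is any nef and big line bundle and $\ep$ is its Seshadri constant. The bound is asymptotically sharp on every variety, for all $\lambda$ at once. We deduce lower bounds for all Schubert degrees of a subvariety of $\g(k,N)$, and a Brunn--Minkowski inequality for its Pl\"ucker degree which is uniform in $k$ and $N$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an integral projective variety of dimension $n\geq1$ over an algebraically closed field $\Bbbk$ of any characteristic. Let $E$ be a vector bundle of rank $e$ on $X$, generated by a subspace $V\subset H^0(X,E)$ of dimension $h$. Put $L:=\det(E)$ and $\deg(E):=L^n$.

Suppose $\deg(E)>0$. For $e=1$, the inequality of Del Pezzo and Bertini reads $\deg(E)\geq h-n$. For $e\geq2$ and in characteristic zero, Sierra \cite{sie} proved that
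$$\deg(E)\geq h-e$$
unless $E\cong\an_X^{e-1}\oplus L$. He observed that the dimension plays no role in this bound, and showed that equality leads back to varieties of minimal degree. Two questions remain. What is the right bound away from such special varieties? And what can be said of the other Chern numbers? The class of a subvariety of a Grassmannian has one degree for each partition of $n$, and $\deg(E)$ is only a weighted sum of them.

We answer both questions, up to an error governed by a Seshadri constant. For a nef and big line bundle $H$, let $\ep(H)>0$ be the supremum of the Seshadri constants $\ep(H;x)$ at the smooth points of $X$. We write $E\langle tH\rangle$ for the formal twist obtained by adding $tH$ to the Chern roots of $E$. For a partition $\lambda$ of $n$, let $s_\lambda(E)$ be the degree of the Schur polynomial $s_\lambda$ in the Chern roots. Thus $s_{(1,\dots,1)}(E)=c_n(E)$, and $s_{(n)}(E)$ is the degree of the scroll $\p(E)$. By \cite{fl}, the $s_\lambda$ span the cone of Chern numbers that are non-negative on all ample bundles.

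For $W\subset V$, let $\rk(W)$ be the rank of the subsheaf generated by $W$. The \emph{slope} of $W\neq0$ is $\dim W/\rk(W)$, and $V$ is \emph{semistable} if no subspace has larger slope than $V$. For instance, if $E$ is a sufficiently high twist of a Gieseker semistable bundle, then $H^0(X,E)$ is semistable (see \cite[Section 4.4]{hl}). In general $V$ has a Harder--Narasimhan filtration, recalled in Section \ref{section:proof}. Listing the slope of each quotient as many times as its rank, we obtain numbers
$$\sigma_1\geq\dots\geq\sigma_e,\qquad \sigma_1+\dots+\sigma_e=h,$$
which we call the \emph{slopes of $V$}. They all equal $h/e$ when $V$ is semistable. Our main result says that the numbers $(n!\,\sigma_a)^{1/n}$ behave as lower bounds for the Chern roots:

\begin{theorem}\label{thm:main}
For every nef and big line bundle $H$ on $X$ and every partition $\lambda$ of $n$,
\[
s_\lambda\Big(E\Big\langle \frac{n}{\ep(H)}H\Big\rangle\Big)\geq n!\,s_\lambda\big(\sigma_1^{1/n},\dots,\sigma_e^{1/n}\big).
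\]
\end{theorem}

For $n=1$ this is the inequality $\deg(E)+e\geq h$. In every dimension, and on every $X$, the theorem is asymptotically sharp for all $\lambda$ simultaneously (Example \ref{ex:split}). The twist does not depend on $E$, and it cannot be divided by $3$ (Example \ref{ex:twist}). It can be traded for an error term:

\begin{corollary}\label{cor:main}
Assume $\deg(E)>0$, and let $\ep:=\ep(L)$. Then:
\begin{enumerate}
\item[(i)] $(1+ne/\ep)^n\deg(E)\geq n!\,\big(\sigma_1^{1/n}+\dots+\sigma_e^{1/n}\big)^n$;
\item[(ii)] $s_\lambda(E)\geq n!\,s_\lambda\big(\sigma_1^{1/n},\dots,\sigma_e^{1/n}\big)-\big((1+ne/\ep)^n-1\big)\deg(E)$;
\item[(iii)] if $H$ is nef and big and $E\otimes H^{-1}$ is nef, then
$$(1+n/\ep(H))^n\,s_\lambda(E)\geq n!\,s_\lambda\big(\sigma_1^{1/n},\dots,\sigma_e^{1/n}\big).$$
\end{enumerate}
\end{corollary}

For semistable $V$, the main terms of the bounds for $\deg(E)$, for the degree of $\p(E)$ and for $c_n(E)$ are, respectively,
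$$n!\,e^{n-1}h,\qquad (e+1)\cdots(e+n-1)\,h,\qquad (e-1)\cdots(e-n+1)\,h.$$
In particular the coefficient $1$ of $h$ in Sierra's bound becomes $n!\,e^{n-1}$.

The case of $c_1^n$ also bounds the sections of arbitrary sheaves:

\begin{corollary}\label{cor:sheaf}
Let $X$ be normal, $H$ nef and big, and $F$ a torsion-free sheaf on $X$. Let $t\geq0$ be such that $c_1(F')\cdot H^{n-1}\leq t\rk(F')H^n$ for every subsheaf $F'\subset F$. Then
\[
h^0(X,F)\leq\rk(F)\,\frac{H^n}{n!}\Big(t+\frac{n}{\ep(H)}\Big)^n.
\]
\end{corollary}

The error in Corollary \ref{cor:main}(i) grows with the rank. The next bound holds uniformly in $e$, and it involves no filtration:

\begin{theorem}\label{thm:bm}
Assume $\deg(E)>0$ and $h^0(X,E^*)=0$, and let $\ep:=\ep(L)$. Then
\[
\Big(1+\frac{2n}{\ep}+\frac{2n}{\ep^{1-1/n}}\Big)^n\deg(E)\geq n!\,\big(e^{1/n}+(h-e)^{1/n}\big)^n.
\]
\end{theorem}

Now let $X\subset\g(k,N)$ be a subvariety of the Grassmannian of $k$-planes in $\p^N$, and let $Q$ be the universal quotient bundle. The \emph{Schubert degrees} $\deg_\lambda(X):=s_\lambda(Q_X)$ determine the class of $X$, and $\deg(X):=\deg(Q_X)$ is its Pl\"ucker degree. We call $X$ \emph{non-degenerate} if its planes span $\p^N$. We call it \emph{semistable} if, moreover, the linear forms of $\p^N$ form a semistable space of sections of $Q_X$.

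\begin{corollary}\label{cor:grass}
Let $\Bbbk=\mathbb C$, $n\geq2$ and $\eta>0$. Let $X\subset\g(k,N)$ be non-degenerate, and suppose that its curves of degree at most $\delta$ lie in a proper closed subset.
\begin{enumerate}
\item[(i)] If $\delta\geq\delta_0(n,\eta)$ and the planes of $X$ have no common point, then
$$\deg(X)\geq(1-\eta)\,n!\,\big((k+1)^{1/n}+(N-k)^{1/n}\big)^n.$$
\item[(ii)] If $\delta\geq\delta_1(n,k,\eta)$ and $X$ is semistable, then
$$\deg(X)\geq(1-\eta)\,n!\,(k+1)^{n-1}(N+1),$$
and, for every partition $\lambda$ of $n$,
$$\deg_\lambda(X)\geq n!\,\frac{N+1}{k+1}\,s_\lambda(\underbrace{1,\dots,1}_{k+1})-\eta\deg(X).$$
\end{enumerate}
\end{corollary}

None of these main terms can be increased by a constant factor. On the other hand, our bounds say little when the Seshadri constant is small. They therefore complement the exact bound of \cite{sie}, and we do not classify the extremal cases.

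\smallskip

The closest earlier results that we know concern only the first Chern class. For line bundles, Yuan and Zhang \cite{yz} bound the number of sections effectively in terms of the volume. Rekuski \cite{rek} bounds $h-e$ for a globally generated sheaf by passing to its determinant. For a very ample $H$, estimates like Corollary \ref{cor:sheaf} are due to Le Potier and Simpson (see \cite[Section 3.3]{hl}) and to Langer \cite{lan}. An optimal form for base point free and big $H$, in any characteristic, appears in the recent preprint \cite[Section 3]{pre}. What Corollary \ref{cor:sheaf} adds is an error term depending only on $\ep(H)$, which makes the choice $H=\det(E)$ useful. We do not rely on these results.

Three ideas in our proof come from elsewhere. Lemma \ref{lem:points} adapts the stationarity argument for secant varieties of \AA dlandsvik \cite{ad}, as used by Taveira Blomenhofer and Casarotti \cite{bc}. The passage from ordinary jets to Frobenius powers of the maximal ideal is taken from Musta\c t\u a and Schwede \cite{ms}. Bounding Chern numbers by means of jets is in the spirit of Beltrametti, Di Rocco and Sommese \cite{bds}.

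\smallskip

Section \ref{section:proof} contains the proof of Theorem \ref{thm:main} and of Corollaries \ref{cor:main} and \ref{cor:sheaf}. Its main step is Proposition \ref{prop:key}. After a Frobenius pull-back and a twist, a semistable space of sections separates jets at as many general points as its dimension allows, up to a bounded loss. This is an approximate analogue, for incomplete systems of any rank, of the asymptotic theorem of Alexander and Hirschowitz \cite{ah}. Blowing up the points then produces a nef bundle, and the positivity of its Schur numbers is the desired inequality. In Section \ref{section:grass} we prove Theorem \ref{thm:bm} and Corollary \ref{cor:grass}, and we give the examples.

\section{Proof of Theorem \ref{thm:main}}\label{section:proof}

We shall need semistability for several field extensions. Let $K_0\subset K$ be fields, and let $V\neq0$ be a finite-dimensional $K_0$-subspace of a $K$-vector space. For a $K_0$-subspace $W\subset V$ put $\rk(W):=\dim_K KW$. We say that $V$ is \emph{semistable of slope $\sigma$ for $K/K_0$} if
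$$\dim_{K_0}W\leq\sigma\rk(W)\quad\text{for all }W\subset V,$$
with equality for $W=V$. Unless otherwise stated, $K_0=\Bbbk$ and $K=\Bbbk(X)$, and sections are regarded as elements of the generic fibre.

If $V$ and $V'$ are semistable of slope $\sigma$, then so is $V\oplus V'$. Indeed, if $W\subset V\oplus V'$ has image $W'$ in $V'$, then $\rk(W)\geq\rk(W\cap V)+\rk(W')$.

For arbitrary $V$, let $\sigma$ be the largest slope of a subspace. The function $\sigma\rk(W)-\dim W$ is non-negative and submodular, so the subspaces on which it vanishes are closed under sums. Hence there is a unique largest subspace $V_1$ of slope $\sigma$. It is semistable and equals $V\cap KV_1$. Repeating the construction with $V/V_1\subset KV/KV_1$, we obtain the Harder--Narasimhan filtration
$$0=V_0\subset V_1\subset\dots\subset V_l=V,$$
whose quotients $V_i/V_{i-1}\subset KV_i/KV_{i-1}$ are semistable of decreasing slopes.

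\begin{lemma}\label{lem:points}
Let $G$ be a vector bundle of rank $r$ on a dense open subset of $X$. Let $W$ be a semistable space of sections of $G$, of rank $r$ and slope $\tau$. If $1\leq\ell\leq\tau-r$, then the evaluation map $W\to G(x_1)\oplus\dots\oplus G(x_\ell)$ is surjective for general points $x_1,\dots,x_\ell$.
\end{lemma}

\begin{proof}
Let $W(x_1,\dots,x_j)$ be the subspace of sections vanishing at $x_1,\dots,x_j$, and let $w_j$ be its dimension for general points. For general points its rank is $r_j:=w_j-w_{j+1}$, and $r=r_0\geq r_1\geq\dots\geq0$. We must show that $r_{\ell-1}=r$.

We claim that $r_j=r_{j+1}<r$ implies $j\geq\tau$. For general points, the equality of ranks gives
$$KW(x_1,\dots,x_j)=KW(x_1,\dots,x_{j+1})=KW(x_2,\dots,x_{j+1}).$$
Applying this $j$ times, we get $KW(x_1,\dots,x_j)=KW(x_{j+1},\dots,x_{2j})$. So this $r_j$-dimensional $K$-vector space $S$ does not depend on the general $j$-tuple.

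Put $W':=W\cap S$. For $0\leq i\leq j$ we have
$$W(x_1,\dots,x_j)\subset W'(x_1,\dots,x_i)\subset S,$$
so the middle space has rank $r_j$. Hence each of the $j$ general points imposes exactly $r_j$ conditions on $W'$, and $\dim W'=w_j+jr_j$. Since $\dim W\leq w_j+jr$, semistability yields
$$j(r-r_j)\geq\dim W-\dim W'\geq\tau(r-r_j).$$
This proves the claim.

Suppose $r_{\ell-1}<r$. The $r$ indices $j=\ell-1,\dots,\ell+r-2$ are smaller than $\tau$, so $r_{j+1}<r_j$ for each of them. Then $r_{\ell+r-1}<0$, which is absurd.
\end{proof}

We shall apply Lemma \ref{lem:points} to bundles of jets. Assume for the moment that $\Bbbk$ has characteristic $p>0$. Let $m\geq0$, let $q>m$ be a power of $p$, and put $b(m):=\binom{n+m}{n}$. Recall that $[K:K^q]=q^n$.

On the smooth locus of $X$, the bundle of $m$-jets of functions has fibres $\an_x/\m_x^{m+1}$. Its generic fibre is the algebra
$$J:=(K\otimes_\Bbbk K)/I^{m+1},$$
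where $I$ is the kernel of the multiplication map. Through the first factor, $J$ is a $K$-vector space of dimension $b(m)$. The jet map $d:K\to J$, $d(f):=1\otimes f$, is an injective ring homomorphism whose image spans $J$. It is $K^q$-linear, because
$$1\otimes f^q-f^q\otimes1=(1\otimes f-f\otimes 1)^q\in I^{m+1}.$$

\begin{lemma}\label{lem:jets}
The subspace $d(K)\subset J$ is semistable of slope $q^n/b(m)$ for $K/K^q$.
\end{lemma}

\begin{proof}
For $f\in K\setminus\{0\}$, multiplication by $d(f)$ is a $K$-linear automorphism of $J$ which preserves $d(K)$. By uniqueness, it also preserves the first step of the Harder--Narasimhan filtration of $d(K)$. This step is therefore a non-zero ideal of the field $d(K)$, so it is the whole of $d(K)$.
\end{proof}

Suppose that a line bundle $A$ separates $nq$-jets at a smooth point $x$. Let $t_1,\dots,t_n$ be local parameters at $x$, and trivialize $A$ near $x$. Since $\m_x^{nq+1}\subset(t_1^q,\dots,t_n^q)$, some subspace $U\subset H^0(X,A)$ maps isomorphically onto $\an_x/(t_1^q,\dots,t_n^q)$. By Nakayama's lemma, $U$ generates the finite $\an_x^q$-module $\an_x$. Hence a basis of $U$ is a basis of $K$ over $K^q$. We call such a $U$ a \emph{$q$-frame}.

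Let $\Phi:X\to X$ be the absolute $q$-th power Frobenius morphism. For a space $V$ of sections of a bundle $E$, let $V^{[q]}$ be the space of their pull-backs to $\Phi^*E$. In a trivialization, it is obtained by raising all coordinates to the $q$-th power.

\begin{proposition}\label{prop:key}
Let $E'$ be a vector bundle of rank $r$ on a dense open subset of $X$. Let $V'$ be a semistable space of sections of $E'$, of rank $r$ and slope $\sigma$. Let $U\subset H^0(X,A)$ be a $q$-frame, with $q>m$. If
\[
1\leq\ell\leq\frac{\sigma q^n}{b(m)}-r\,b(m),
\]
then the space $W:=V'^{[q]}\cdot U$ of sections of $\Phi^*E'\otimes A$ surjects onto the direct sum of the spaces of $m$-jets at $\ell$ general points.
\end{proposition}

\begin{proof}
Shrink the open set so that it is smooth and $E'$ and $A$ are trivial on it. If $u_1,\dots,u_{q^n}$ is a basis of $U$, then
$$W=\bigoplus_i u_iV'^{[q]}\subset\bigoplus_i u_i(K^q)^{\oplus r}=K^{\oplus r}.$$
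The $q$-th power map is an isomorphism $K\to K^q$ carrying $\Bbbk$ onto $\Bbbk$. So $V'^{[q]}$ is semistable of slope $\sigma$ for $K^q/\Bbbk$, and the same holds for the direct sum $W$. By Lemma \ref{lem:jets}, $d(K)^{\oplus r}\subset J^{\oplus r}$ is semistable of slope $q^n/b(m)$ for $K/K^q$. Therefore every $\Bbbk$-subspace $W'\subset W$ satisfies
$$\dim_\Bbbk W'\leq\sigma\dim_{K^q}(K^qW')\leq\frac{\sigma q^n}{b(m)}\dim_K\big(K\,d(W')\big),$$
with equalities for $W'=W$.

Thus $d(W)$ is a semistable space of sections of the jet bundle, of rank $r\,b(m)$ and slope $\sigma q^n/b(m)$. Now apply Lemma \ref{lem:points}.
\end{proof}

We next pass from jets to Chern numbers. We use the theorem of Fulton and Lazarsfeld \cite{fl} in its limiting form for nef bundles: in any characteristic, a Schur polynomial of degree $j$ in a nef bundle has non-negative degree on every $j$-dimensional projective variety.

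\begin{lemma}\label{lem:nef}
Let $G$ be a globally generated bundle of rank $e$ on $X$, trivialized on a smooth open subset $X^\circ$. Let $x_1,\dots,x_\ell\in X^\circ$ be distinct points and let $m_1,\dots,m_e\geq0$ be integers. Suppose that the map
\begin{equation}\label{eq:jets}
H^0(X,G)\to\bigoplus_{i=1}^{\ell}\bigoplus_{a=1}^e\an_{x_i}/\m_{x_i}^{m_a+1},
\end{equation}
which takes the $m_a$-jet of the $a$-th coordinate, is surjective. Then $s_\lambda(G)\geq\ell\,s_\lambda(m_1,\dots,m_e)$ for every partition $\lambda$ of $n$.
\end{lemma}

\begin{proof}
Let $\pi:\widetilde X\to X$ be the blow-up of the $\ell$ points, with exceptional divisor $D$. Let $\widetilde G\subset\pi^*G$ be the locally free subsheaf which equals $\bigoplus_a\an(-m_aD)$ over $\pi^{-1}(X^\circ)$ and equals $\pi^*G$ outside $D$.

Fix $i$, $a$ and a monomial of degree $m_a$ in local parameters at $x_i$. Some section of $G$ has this monomial as its $(i,a)$-component in \eqref{eq:jets}, and has all other components zero. Such sections lift to $\widetilde G$ and generate it along $D$. So $\widetilde G$ is generically globally generated on every curve meeting $D$. On the remaining curves it coincides with $\pi^*G$. Hence $\widetilde G$ is nef.

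Since $\pi^*G/\widetilde G\cong\bigoplus_a\an_{m_aD}$, we have $c(\widetilde G)=\pi^*c(G)\prod_a(1-m_aD)$. Moreover, $D\cdot\pi^*c_j(G)=0$ for $j>0$, and $(-D)^n=-\ell$. It follows that
\[
0\leq s_\lambda(\widetilde G)=s_\lambda(G)-\ell\,s_\lambda(m_1,\dots,m_e).\qedhere
\]
\end{proof}

We now return to arbitrary characteristic.

\begin{proposition}\label{prop:twist}
Let $A$ be a globally generated line bundle which separates $cn$-jets at a smooth point of $X$, for some integer $c\geq1$. Then, for every partition $\lambda$ of $n$,
$$s_\lambda\big(E\langle\tfrac1cA\rangle\big)\geq n!\,s_\lambda\big(\sigma_1^{1/n},\dots,\sigma_e^{1/n}\big).$$
\end{proposition}

\begin{proof}
Choose a smooth dense open subset $X^\circ$ on which the steps $V_i$ of the Harder--Narasimhan filtration generate subbundles $E_i$. After shrinking it, trivialize $A$, and trivialize $E$ compatibly with the $E_i$. Thus the $a$-th coordinate belongs to a quotient $E_i/E_{i-1}$ for which $V_i/V_{i-1}$ has slope $\sigma_a$.

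Assume first that $\Bbbk$ has characteristic $p>0$. Fix an integer $M\geq1$ and put
$$m_a:=\lfloor M\sigma_a^{1/n}\rfloor,\qquad \nu:=\min_a\frac{\sigma_a}{b(m_a)}.$$
For a large power $q$ of $p$, put
$$\ell:=\lfloor\nu q^n\rfloor-e\,b(m_1),\qquad A_q:=A^{\lceil q/c\rceil},\qquad G:=\Phi^*E\otimes A_q.$$
Multiplying sections of $A$, we see that $A_q$ separates $nq$-jets at the given point. So $A_q$ has a $q$-frame $U$.

Take $\ell$ general points of $X^\circ$, and restrict the map \eqref{eq:jets} to $V^{[q]}\cdot U$. Filter the source by the spaces $V_i^{[q]}\cdot U$, and the target by the coordinates belonging to $E_i$. The map respects these filtrations. It is surjective on each graded piece, by Proposition \ref{prop:key} applied to $V_i/V_{i-1}$. Hence it is surjective.

The pull-back by $\Phi$ multiplies Chern roots by $q$. So Lemma \ref{lem:nef} gives
$$q^n\,s_\lambda\Big(E\Big\langle\frac{\lceil q/c\rceil}{q}A\Big\rangle\Big)=s_\lambda(G)\geq\ell\,s_\lambda(m_1,\dots,m_e).$$
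Dividing by $q^n$ and letting $q\to\infty$, we obtain
$$s_\lambda\big(E\langle\tfrac1cA\rangle\big)\geq\nu M^n\,s_\lambda\Big(\frac{m_1}M,\dots,\frac{m_e}M\Big).$$
As $M\to\infty$, we have $m_a/M\to\sigma_a^{1/n}$ and $\nu M^n\to n!$. This proves the statement in characteristic $p$.

In characteristic zero, spread out $X$, $X^\circ$, $E$, the $V_i$, the $E_i$, $A$ and the given point over a finitely generated subring $R\subset\Bbbk$. After localizing $R$, the family is flat with geometrically integral fibres, and global generation and separation of jets hold on every fibre. The intersection numbers are constant.

It remains to preserve the semistability of each quotient $V':=V_i/V_{i-1}$, say of slope $\sigma$. Fix integers $w,j\geq0$ with $w>\sigma j$. In the Grassmannian over $R$ of $w$-dimensional subspaces of $V'$, consider the subspaces whose evaluation in $E_i/E_{i-1}$ has rank at most $j$ on the whole corresponding fibre of $X^\circ$. They form a closed subset, since its complement is the image of an open set under a flat projection. This closed subset has empty generic fibre, so it becomes empty after localizing $R$.

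Finitely many pairs $(w,j)$ have to be considered. Hence, on a geometric closed fibre, each $V'$ still embeds in the generic fibre of $E_i/E_{i-1}$ (take $j=0$), and it is semistable of the same slope. The first case now applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\theta>n/\ep(H)$ be rational, and let $B$ be the sum of $\theta H$ and a small ample $\mathbb Q$-divisor. Then $B$ is ample, and $\ep(B;x)>n$ at some smooth point $x$. Choose a rational number $\alpha$ with $n<\alpha<\ep(B;x)$.

On the blow-up of $x$, the pull-back of $B$ minus $\alpha$ times the exceptional divisor is ample. By Serre vanishing, $H^1(X,\an_X(cB)\otimes\m_x^{c\alpha})=0$ for all large and divisible $c$. For such $c$, the bundle $A:=\an_X(cB)$ is globally generated and separates $cn$-jets at $x$. So Proposition \ref{prop:twist} gives the inequality for $E\langle B\rangle$. Finally, let $B$ tend to $\frac{n}{\ep(H)}H$.
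\end{proof}

\begin{remark}\label{rem:model}
The bundle $A$ above separates $cn$-jets on a dense open set. So Theorem \ref{thm:main} also holds for globally generated bundles on any projective birational model $X'\to X$, with the pull-back of $H$ and the same number $\ep(H)$.
\end{remark}

We shall use two identities for Schur polynomials (see \cite[I.3, Example 10, and I.7]{mac}). The first is
\begin{equation}\label{eq:c1}
(y_1+\dots+y_e)^n=\sum_{|\lambda|=n}f^\lambda s_\lambda(y_1,\dots,y_e),
\end{equation}
with integers $f^\lambda\geq1$. The second expresses $s_\lambda(y_1+u,\dots,y_e+u)$ as a non-negative combination of the products $s_\mu(y_1,\dots,y_e)\,u^{|\lambda|-|\mu|}$. Consequently, if $G$ is a nef bundle and $H$ a nef line bundle, then $s_\lambda(G\langle uH\rangle)$ is a polynomial in $u$ of degree at most $n$ with non-negative coefficients.

\begin{proof}[Proof of Corollary \ref{cor:main}]
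Apply Theorem \ref{thm:main} with $H=L$. The first Chern class of $E\langle\frac n\ep L\rangle$ is $(1+ne/\ep)L$, so summing with the weights $f^\lambda$ gives (i).

The differences $s_\lambda(E\langle\frac n\ep L\rangle)-s_\lambda(E)$ are non-negative. By \eqref{eq:c1}, their weighted sum is $((1+ne/\ep)^n-1)\deg(E)$. Each of them is therefore at most this number, which gives (ii).

In (iii), the polynomial $P(u):=s_\lambda((E\otimes H^{-1})\langle uH\rangle)$ has non-negative coefficients. So $P(1+\theta)\leq(1+\theta)^nP(1)$ for $\theta:=n/\ep(H)$, and Theorem \ref{thm:main} bounds $P(1+\theta)$ from below.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:sheaf}]
We may assume $H^0(X,F)\neq0$. Let $V_1$ be the first step of its Harder--Narasimhan filtration, of rank $r$ and slope $\sigma$. Then $\sigma\geq h^0(X,F)/\rk(F)$.

Let $F'\subset F$ be the subsheaf generated by $V_1$. On a suitable birational model of $X$, the pull-back of $F'$ modulo torsion is a vector bundle $E'$ generated by $V_1$. Since $X$ is normal,
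$$c_1(E')\cdot H^{n-1}=c_1(F')\cdot H^{n-1}\leq trH^n.$$
Put $B:=c_1(E')/r+\frac{n}{\ep(H)}H$. Remark \ref{rem:model} and \eqref{eq:c1} give $n!\,\sigma\leq B^n$. The classes $B$ and $H$ are nef, so the Khovanskii--Teissier inequality \cite[Section 1.6]{laz} gives
\[
B^n\leq\frac{(B\cdot H^{n-1})^n}{(H^n)^{n-1}}\leq\Big(t+\frac n{\ep(H)}\Big)^nH^n.\qedhere
\]
\end{proof}

\section{Degrees of subvarieties of Grassmannians}\label{section:grass}

The idea for Theorem \ref{thm:bm} is to split $\det(E)$ into two parts, with about $h-e$ and $e$ sections respectively. We need the following standard fact (cf.\ \cite[Section 3]{rek}).

\begin{lemma}\label{lem:det}
Let $X$ be normal. Let $F$ be a torsion-free sheaf of rank $r\geq1$, generated outside codimension two by a $w$-dimensional space $W$ of sections. Then its reflexive determinant has at least $w-r+1$ independent sections.
\end{lemma}

\begin{proof}
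By a dimension count, general sections $v_1,\dots,v_{r-1}\in W$ are pointwise independent outside a closed subset of codimension at least two. If $v\in W$ satisfies $v\wedge v_1\wedge\dots\wedge v_{r-1}=0$, then $v=\sum f_iv_i$ with the $f_i$ regular outside such a subset. So the $f_i$ are constant. Hence $v\mapsto v\wedge v_1\wedge\dots\wedge v_{r-1}$ has rank $w-r+1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bm}]
The condition $h^0(X,E^*)=0$ says that no non-zero linear form on $V$ vanishes on all the kernels of the maps $V\to E(x)$. It is preserved by normalization, so we may assume that $X$ is normal. It also gives $s:=h-e\geq1$.

Fix a smooth point $x$ with $\ep_x:=\ep(L;x)>0$. The sections in $V$ vanishing at $x$ form an $s$-dimensional space. Let $F\subset E$ be the subsheaf that they generate, and let $\rho\leq\min(e,s)$ be its rank.

Take $\rho$ of these sections which are independent over $K$, and complete them by elements of $V$ to a basis of the generic fibre of $E$. Their determinant is a non-zero section of $L$ vanishing to order at least $\rho$ at $x$. Let $D$ be the exceptional divisor of the blow-up of $x$. Then $L-\rho D$ is effective and $L-\ep_xD$ is nef, whence
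\begin{equation}\label{eq:rho}
\rho\,\ep_x^{n-1}\leq\deg(E).
\end{equation}

By Lemma \ref{lem:det}, $\det(F)$ has at least $s-\rho+1$ sections. Now let $T$ be $E/F$ modulo torsion, and let $S$ be the kernel of $V\otimes\an_X\to T$. We have $H^0(X,T^*)\subset H^0(X,E^*)=0$, so $V^*$ embeds in $H^0(X,S^*)$. It generates $S^*$ outside codimension two, and $S^*$ has rank $h-e+\rho$. By Lemma \ref{lem:det} again, $\det(T)=\det(S^*)$ has at least $e-\rho+1$ sections.

Write $c_1(F)\cdot L^{n-1}=t_1L^n$ and $c_1(T)\cdot L^{n-1}=t_2L^n$. Then $t_1,t_2\geq0$ and $t_1+t_2\leq1$. Corollary \ref{cor:sheaf}, applied to the two determinants with $H=L$, yields
$$(s-\rho+1)^{1/n}+(e-\rho+1)^{1/n}\leq\Big(1+\frac{2n}\ep\Big)\Big(\frac{\deg(E)}{n!}\Big)^{1/n}.$$
The sum $s^{1/n}+e^{1/n}$ exceeds the left-hand side by at most $2\rho^{1/n}$. By \eqref{eq:rho} and $n!\leq n^n$,
$$2\rho^{1/n}\leq\frac{2n}{\ep_x^{1-1/n}}\Big(\frac{\deg(E)}{n!}\Big)^{1/n}.$$
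The theorem follows on letting $\ep_x$ tend to $\ep$.
\end{proof}

For a non-degenerate $X\subset\g(k,N)$, we take $E=Q_X$ and let $V$ be the space of linear forms on $\p^N$. So $e=k+1$ and $h=N+1$. The planes of $X$ have no common point exactly when $h^0(X,Q_X^*)=0$.

\begin{remark}
A subspace $W\subset V$ defines a linear projection of $\p^N$, and $\rk(W)-1$ is the dimension of the image of a general plane of $X$. So $X$ is semistable if and only if every projection onto a $\p^j$ maps the general plane onto a subspace of dimension at least $\frac{(j+1)(k+1)}{N+1}-1$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:grass}]
We may assume $\delta\geq1$. Let $Z\subsetneq X$ be a closed subset containing all curves of degree at most $\delta$. Every positive-dimensional subvariety $Y\not\subset Z$ has degree greater than $\delta$, as one sees by cutting $Y$ with hyperplanes through a point outside $Z$.

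We use the following theorem of Ein, K\"uchle and Lazarsfeld \cite[Theorem 3.1]{ekl}. If $L$ is nef and $(L^{j}\cdot Y)^{1/j}\geq j\alpha$ for all $j\geq1$ and all $j$-dimensional subvarieties $Y\not\subset Z$, then $\ep(L;x)\geq\alpha$ at a very general point. It gives $\ep(L)\geq\delta^{1/n}/n$.

Now (i) follows from Theorem \ref{thm:bm}. Part (ii) follows from Corollary \ref{cor:main}(i) and (ii), since all the slopes equal $(N+1)/(k+1)$.
\end{proof}

In the first two examples, $X$ is arbitrary and $H$ is very ample.

\begin{example}\label{ex:split}
Fix positive integers $a_1\geq\dots\geq a_e$. Let $E=H^{ua_1}\oplus\dots\oplus H^{ua_e}$ and $V=H^0(X,E)$. The slopes of $V$ are the numbers $h^0(X,H^{ua_i})$. As $u\to\infty$, both sides of Theorem \ref{thm:main} equal
$$u^nH^n\,s_\lambda(a_1,\dots,a_e)+O(u^{n-1}).$$
If all the $a_i$ are equal, then $V$ embeds $X$ as a semistable subvariety of a Grassmannian, and every curve on it has degree at least $u$. So the main terms in Corollary \ref{cor:grass}(ii) are optimal.
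\end{example}

\begin{example}
For $a,b\geq1$, let $P$ be the cokernel of $H^{-b}\to H^0(X,H^b)^*\otimes\an_X$. Take
$$E=H^a\oplus P,\qquad V=H^0(X,H^a)\oplus H^0(X,H^b)^*.$$
Then $h^0(X,E^*)=0$, $e=h^0(X,H^b)$, $h-e=h^0(X,H^a)$ and $L=H^{a+b}$. As $a+b\to\infty$, the ratio of the two sides of Theorem \ref{thm:bm} tends to $1$ for $n\geq2$. So Corollary \ref{cor:grass}(i) is asymptotically sharp for every limiting value of $k/N$.
\end{example}

\begin{example}\label{ex:twist}
Let $X=\p^n$, $H=\an_{\p^n}(1)$ and $E=\an_X^e$. Then $\ep(H)=1$ and all the slopes equal $1$. The inequality of Theorem \ref{thm:main} holds for $E\langle\theta H\rangle$, with $\theta\geq0$ and $\lambda=(n)$, only if $\theta\geq(n!)^{1/n}>n/3$. Likewise, for $k=0$ and $n\geq2$, the varieties of minimal degree show that Corollary \ref{cor:grass} fails without the hypothesis on curves.
\end{example}

\begin{thebibliography}{99}

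\bibitem{ad} B. \AA dlandsvik, \emph{Joins and higher secant varieties}, Math. Scand. \textbf{61} (1987), 213--222.

\bibitem{ah} J. Alexander and A. Hirschowitz, \emph{An asymptotic vanishing theorem for generic unions of multiple points}, Invent. Math. \textbf{140} (2000), 303--325.

\bibitem{bds} M. C. Beltrametti, S. Di Rocco and A. J. Sommese, \emph{On generation of jets for vector bundles}, Rev. Mat. Complut. \textbf{12} (1999), 27--45.

\bibitem{ekl} L. Ein, O. K\"uchle and R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. \textbf{42} (1995), 193--219.

\bibitem{fl} W. Fulton and R. Lazarsfeld, \emph{Positive polynomials for ample vector bundles}, Ann. of Math. \textbf{118} (1983), 35--60.

\bibitem{hl} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. \textbf{124} (2004), 571--586.

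\bibitem{laz} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem{mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{ms} M. Musta\c t\u a and K. Schwede, \emph{A Frobenius variant of Seshadri constants}, Math. Ann. \textbf{358} (2014), 861--878.

\bibitem{rek} N. Rekuski, \emph{Stability of kernel sheaves associated to rank one torsion-free sheaves}, arXiv:2303.13459.

\bibitem{sie} J. C. Sierra, \emph{A degree bound for globally generated vector bundles}, arXiv:0805.4181.

\bibitem{bc} A. Taveira Blomenhofer and A. Casarotti, \emph{Nondefectivity of invariant secant varieties}, arXiv:2312.12335.

\bibitem{yz} X. Yuan and T. Zhang, \emph{Effective bounds of linear series on algebraic varieties and arithmetic varieties}, J. Reine Angew. Math. \textbf{736} (2018), 255--284.

\bibitem{pre} \emph{Polystability of the tangent sheaf of K-semistable Fano varieties}, preprint (2026), arXiv:2612.20209.

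\end{thebibliography}

\end{document}
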